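\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{hyperref}
\newcommand{\vf}{\varphi}
\newcommand{\sig}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Classical three rotor problem: infinitely many choreographies, from low energies through the band of global chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the classical three rotor problem, equal masses on a circle attract one another through cosine potentials. Apart from rigid rotations, its known choreographies form one family, found numerically and followed up to relative energy $E\approx5.33$, where a band of apparently global chaos begins. We prove that there are infinitely many non-rotating choreographies at every energy $0<E\le6$, except possibly at $E=9/2$, where we obtain at least one. For $0<E\le9/2$, one of them has hexagonal symmetry and is linearly stable. For $9/2<E\le6$, an interval containing the whole band, their number grows exponentially with the period. The same holds there for a new class of non-rigid choreographies whose center of mass must rotate. At sufficiently high energies there are no choreographies. The proofs use no numerical integration.
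\end{abstract}

\maketitle

\begin{quotation}
In a choreography, all bodies perform the same motion with a fixed time lag between them. Three rotors were known to do so in one non-rigid way, which seemed to disappear just as the dynamics becomes globally chaotic. We show that they can do so in infinitely many ways, both at low energies and throughout the chaotic band. Two mechanisms are at work. Below the maximum of the potential, orbits near a stable choreography precess, and the reflection symmetries then force infinitely many of them to close up. Above the maximum, the potential wells combine into obstacles around which trajectories can be wound in any order.
\end{quotation}

\tableofcontents

\section{Introduction}

Choreographies have been prominent in celestial mechanics since the discovery of the figure-8 solution of the three-body problem \cite{moore,cm}. Krishnaswami and Senapati \cite{ks} sought their analogues for three equal masses on a circle with attractive cosine interactions, the classical limit of a ring of Josephson junctions. In suitable units, the only parameter is the energy $E$ of the relative motion. Besides two rigidly rotating solutions, they found one family of non-rotating choreographies in numerical Poincar\'e sections. It appeared to be stable and could be followed up to $E\approx5.33$, the lower edge of a band $5.33\lesssim E\lesssim5.6$ of global chaos. They also argued that choreographies are absent at very high energies.

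Subsequent work gave numerical evidence for ergodicity in this band and reported that the non-rotating choreographies end at its lower edge \cite{ks2}. Bifurcations of the pendulum and breather orbits \cite{ky} and sequences of rotor coincidences \cite{kr} have also been studied. To our knowledge, the existence and stability of the numerical family have not been proved, and no other non-rigid choreography has been reported.

In this paper we prove the following. Choreographies are counted as distinct only if their relative motions are different trajectories.
\begin{enumerate}
\item[(a)] For every $0<E\le9/2$, there is a linearly stable non-rotating choreography whose relative motion is a simple closed curve with hexagonal symmetry.
\item[(b)] For every $0<E<9/2$, there are infinitely many non-rotating choreographies.
\item[(c)] For every $9/2<E\le6$, there is an $h>0$ such that, for all large $P$, at least $e^{hP}$ non-rotating choreographies have period at most $P$. The same holds for non-rigid choreographies whose center of mass necessarily rotates.
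\item[(d)] There is an $E_\infty$ such that no choreography has $E\ge E_\infty$.
\end{enumerate}
In particular, whatever happens to the numerical family at $E\approx5.33$, choreographies persist well beyond that energy.

In \S\ref{s:setup}, we write the relative motion as that of a particle in the plane among mirror lines. In \S\ref{s:hex}, we prove (a). Shooting from one mirror to another is a classical method for reversible systems \cite{birkhoff,devaney}. Stability follows from an estimate of the second variation that holds uniformly in $E$.

In \S\ref{s:infinite}, we prove (b). Infinitely many symmetric orbits are usually obtained from a reversible map of an annulus or disc \cite{kang}. Curve shortening produces satellites of a closed geodesic on a closed surface \cite{angenent}. Neither applies directly here: the Hill region has a boundary, and for $E>4$ trajectories leak out of the potential well. We instead study the signs of the radial velocity at successive mirrors. This needs neither a global surface of section nor a Birkhoff twist coefficient.

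In \S\ref{s:exp}, we prove (c). That a contractible geodesic obstacle on a torus produces many closed geodesics is an idea of Denvir and MacKay \cite{dm} (see also Ref.~\onlinecite{br}), and we minimize over twisted paths as in Grove's theory of isometry-invariant geodesics \cite{grove}. The new step is to construct an obstacle for all energies up to $6$. In \S\ref{s:high}, we deduce (d) from the KAM theorem. Open questions are discussed in \S\ref{s:disc}. Appendices \ref{a:shoot}--\ref{a:obstacle} contain the estimates. The decimals in them are values of elementary functions, rounded in the safe direction.

\section{Three rotors as a particle among mirrors}
\label{s:setup}

\subsection{Relative motion and its symmetries}

With the mass, radius and coupling set to one, the rotor angles obey
\begin{equation}
\ddot\theta_i=\sin(\theta_{i-1}-\theta_i)-\sin(\theta_i-\theta_{i+1}),
\end{equation}
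with indices modulo 3. The center of mass (CM) angle $\vf_0=(\theta_1+\theta_2+\theta_3)/3$ moves uniformly. We regard the relative angles $\vf_i=\theta_i-\theta_{i+1}$ ($i=1,2,3$) as real numbers with zero sum, and write $\vf_i=k_i\cdot q$. Here $q=(x,y)$, $k_1=(1,0)$ and $k_{2,3}=(-1/2,\pm\sqrt3/2)$. Then
\begin{equation}
\ddot q=-2\nabla V,\qquad E=\tfrac14|\dot q|^2+V,\qquad V=3-\sum_{i=1}^3\cos\vf_i .
\label{e:eom}
\end{equation}
The configuration torus is the quotient of the $q$-plane by the lattice $\vf_i\in2\pi\Z$. In terms of $\eta=\sqrt3\,y/2$, we have $V=3-\cos x-2\cos(x/2)\cos\eta$ and
\begin{equation}
\ddot x=-2F,\qquad \ddot\eta=-3\cos\tfrac x2\,\sin\eta,\qquad F=\partial_xV=\sin\tfrac x2\left(2\cos\tfrac x2+\cos\eta\right).
\label{e:xeta}
\end{equation}
As in Ref.~\onlinecite{ks}, the minima ($V=0$), saddles ($V=4$) and maxima ($V=9/2$) of $V$ are called G, D and T.

The potential is invariant under reflection in each of the lines $\vf_i\in2\pi\Z$ and $\vf_i-\vf_j\in2\pi\Z$. We call these lines \emph{mirrors}. They carry the pendulum and breather solutions. Uniqueness of solutions and time reversal imply two facts.
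\begin{enumerate}
\item[(M1)] A trajectory that is not contained in a mirror meets it only transversally.
\item[(M2)] If a trajectory meets a mirror at right angles at time $t_0$, then $q(t_0+t)$ is the mirror image of $q(t_0-t)$.
\end{enumerate}

Six mirrors pass through the minimum G at the origin. The mirrors $\vf_i-\vf_j=\pm2\pi$ bound a regular hexagon around it, with T at the vertices and D at the midpoints of the sides. For $j\in\Z$, let $\rho_j$ be the open segment from G to the hexagon at polar angle $j\pi/6$. It ends at T for even $j$ and at D for odd $j$. Let $\sig_j$ be the open triangle between $\rho_j$ and $\rho_{j+1}$.

The coordinates $Y=x/2-\eta$ and $Z=3x/4+\eta/2$ are adapted to $\rho_1$, which lies on $Y=0$. They obey the same equations as $x$ and $\eta$:
\begin{equation}
\ddot Y=-2\sin\tfrac Y2\left(2\cos\tfrac Y2+\cos Z\right),\qquad \ddot Z=-3\cos\tfrac Y2\,\sin Z .
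\label{e:YZ}
\end{equation}
The triangle $\sig_0$ is given by $0<Y<2Z/3$ and $Z<\pi$. Both accelerations in (\ref{e:YZ}) are negative there.

\subsection{Choreographies as symmetric planar orbits}
\label{s:chor}

A choreography is a solution with $\theta_{i+1}(t)\equiv\theta_i(t+\tau)$ modulo $2\pi$ for all $i$ and some $\tau>0$. It is non-rotating if $\dot\vf_0=0$, and rigid if $q$ is constant. Let $R$ be the rotation by $-2\pi/3$, so that $k_i\cdot Rq=k_{i+1}\cdot q$. Every choreography satisfies $q(t+\tau)=Rq(t)+\lambda$ for a lattice vector $\lambda$, that is,
\begin{equation}
q(t+\tau)=R_O\,q(t),
\label{e:twist}
\end{equation}
where $R_O$ is the rotation by $-2\pi/3$ about some point $O$. Thus $q$ is a closed curve of period $3\tau$ whose time average is $O$.

Conversely, suppose (\ref{e:twist}) holds, and recall that $\theta_i=\vf_0+(\vf_i-\vf_{i-1})/3$, where $\vf_{i-1}$ means $\vf_3$ when $i=1$.
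\begin{itemize}
\item If $O$ is the origin, then $\vf_i(t+\tau)=\vf_{i+1}(t)$. Taking $\dot\vf_0=0$ gives a non-rotating choreography.
\item If $O$ is the maximum T at $(4\pi/3,0)$, then $\vf_i(t+\tau)=\vf_{i+1}(t)+2\pi n_i$ with $(n_i)=(1,0,-1)$. We obtain a choreography precisely when $\dot\vf_0\tau\equiv2\pi/3$ modulo $2\pi$, so the CM must rotate.
\end{itemize}

We call the four mirrors through the origin at angles $30^\circ$, $60^\circ$, $120^\circ$ and $150^\circ$ the \emph{targets}. They contain the $\rho_j$ with $3\nmid j$. Suppose a trajectory meets both the $x$-axis and a target at right angles. By (M2), a time shift acts on it as the product of the two reflections. This is a rotation by $\pm60^\circ$ or $\pm120^\circ$, and $R$ is a power of it. Hence \emph{such a trajectory is a non-rotating choreography}.

\section{A stable hexagonal choreography}
\label{s:hex}

\subsection{Construction by shooting}

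Fix $0<E\le9/2$. The function $V(s,0)$ increases from $0$ to $9/2$ on $[0,4\pi/3]$, and takes the value $E$ at a point $s_E$. For $0\le s<s_E$, let $q_s$ be the trajectory with
\begin{equation}
q_s(0)=(s,0),\qquad \dot q_s(0)=(0,v),\qquad v=2\sqrt{E-V(s,0)} .
\end{equation}
Initially $Y=s/2$, $Z=3s/4$, $\dot Y=-\sqrt3v/2$ and $\dot Z=\sqrt3v/4$. By (\ref{e:YZ}), $\ddot Y<0$ whenever $0<Y<2\pi/3$. So $Y$ decreases to zero at a time $t_1(s)$ that depends smoothly on $s$.

For small $s$, $t_1$ is small and $\dot Z>0$ on $[0,t_1]$. This fails for some $s<\min(s_E,3\pi/4)$. Indeed, if $s_E\le3\pi/4$, then $\dot Z(0)\to0$ as $s\to s_E$, while $-\ddot Z(0)$ and $t_1$ stay bounded away from zero. If $s_E>3\pi/4$, Appendix \ref{a:shoot} shows that $\dot Z$ becomes negative before $t_1$ for $s=3\pi/4$, and hence for slightly smaller $s$.

Let $s_*$ be the smallest $s$ for which $\dot Z$ has a zero in $[0,t_1]$. For $s\le s_*$ we have $\dot Z\ge0$ on $[0,t_1]$, and Appendix \ref{a:shoot} gives $Z<\pi$. So the arc runs through $\sig_0$ to $\rho_1$ with $\ddot Z<0$. Therefore
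\begin{equation}
s_*<3\pi/4,\qquad \dot Z(t_1)=0\ \text{ for } s=s_*,\qquad \dot Z(t_1)>0\ \text{ for } 0<s<s_* .
\label{e:sstar}
\end{equation}
Thus $q_{s_*}$ meets $\rho_0$ and $\rho_1$ at right angles. By (M2), it is a simple closed curve $\HH$ made of twelve congruent arcs. It is a non-rotating choreography of period $P=12t_1$, and a time shift by $P/6$ rotates it by $60^\circ$. We put $\om=2\pi/P$.

\subsection{Linear stability}
\label{s:stab}

Let $\chi$ be the direction angle of the velocity along $\HH$, $\hat n$ the inward unit normal and $A$ the Hessian of $2V$. Write a $P$-periodic variation as $\delta q=b\,\dot q+\xi\,\hat n$. Since $\dot q$ solves the linearized equations, integration by parts turns the second variation into
\begin{equation}
Q(\delta q)=\int_0^P\!\left(|\delta\dot q|^2-\overline{\delta q}\cdot A\,\delta q\right)dt
=\int_0^P\!\left(|\dot\xi|^2-K|\xi|^2+\big|\,|\dot q|\,\dot b-2\dot\chi\,\xi\,\big|^2\right)dt,
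\label{e:Q}
\end{equation}
where $K=\hat n\cdot A\hat n+3\dot\chi^2$. The quantity $|\dot q|\dot b-2\dot\chi\xi$ is proportional to the variation of the energy. So perturbations at fixed energy obey the Hill equation
\begin{equation}
\ddot\xi+K\xi=0 .
\label{e:hill}
\end{equation}
The coefficient $K$ is even in $t$ and has period $P/6$. Let $\Lambda(\alpha)$ be the lowest eigenvalue of $-d^2/dt^2-K$ on functions with $\xi(t+P/6)=e^{i\alpha}\xi(t)$. In Appendix \ref{a:stab} we prove that
\begin{equation}
\Lambda(0)<0<\Lambda(2\pi/3).
\label{e:band}
\end{equation}
By continuity, $\Lambda(\alpha)=0$ for some $0<\alpha<2\pi/3$. The Floquet multipliers of (\ref{e:hill}) over $P/6$ are therefore $e^{\pm i\alpha}$, and all its solutions are bounded. This proves (a).

For an isotropic harmonic oscillator, $\alpha$ would equal $2\pi/3$. The strict inequality means that orbits near $\HH$ precess. We need this in the following form. For $s$ near $s_*$, let $u_j(s)$ be the radial velocity of $q_s$ at its $j$th crossing of a mirror through G, which takes place on $\rho_j$. Then
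\begin{equation}
u_j'(s_*)=c\,\sin(j\alpha/2)\quad\text{for odd } j,\ \text{ with } c\ne0 .
\label{e:deriv}
\end{equation}
To see this, let $\psi$ be the Floquet solution with multiplier $e^{i\alpha}$ and $\psi(0)=1$. The Wronskian of $\psi$ and $\bar\psi$ is nonzero, so neither $\psi$ nor $\dot\psi$ ever vanishes. As $K$ is even, $\psi(-t)=\bar\psi(t)$.

The variation $\partial_sq_s$ has $\xi(0)=-1$ and $\dot\xi(0)=0$, so $\xi=-{\rm Re}\,\psi$. The $j$th crossing time changes by $-b$ per unit change in $s$. Hence
\[
u_j'=-\hat n\cdot(\delta\dot q-b\,\ddot q)=-\dot\xi={\rm Re}\,\dot\psi\quad\text{at } t=jP/12 .
\]
Differentiating $\psi(P/6-t)=e^{i\alpha}\bar\psi(t)$ at $t=P/12$ shows that $e^{-i\alpha/2}\dot\psi(P/12)$ is purely imaginary. This gives (\ref{e:deriv}).

\section{Infinitely many choreographies for $E<9/2$}
\label{s:infinite}

Fix $0<E<9/2$. Let $\mathcal C$ be the set of $s\in(0,s_*]$ for which $q_s$ meets a target at right angles at some time. Each such $q_s$ is a non-rotating choreography. A periodic orbit crosses $\rho_0$ at only finitely many points, so (b) will follow if $\mathcal C$ is infinite.

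We first describe how $q_s$ can stop circling G as $s$ varies. Assuming that $\mathcal C$ is finite, we then show that certain sign sequences must keep changing sign, and also that one of them must become constant.

\subsection{Regular trajectories and loss of regularity}
\label{s:loss}

We call $s\in(0,s_*]$ \emph{$n$-regular} if $q_s$ runs through $\sig_0,\sig_1,\ldots,\sig_{2n-1}$ in this order, crossing $\rho_1,\ldots,\rho_{2n}$. No $q_s$ with $s\in(0,s_*]$ lies in a mirror. So by (M1), $n$-regularity is an open condition, and the radial velocities $u_1,\ldots,u_{2n}$ at the crossings are smooth where it holds. We need two observations.

\medskip\noindent{\bf No trajectory stays in one triangle.} In $\sig_0$, both $Y$ and $Z$ are concave and bounded. If a trajectory stayed there for all future time, they would increase to limits. The trajectory would tend to an equilibrium with $Y>0$, which can only be T. This is impossible for $E<9/2$. The other triangles are congruent to $\sig_0$.

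\medskip\noindent{\bf The torque is positive in even triangles.} Let $\beta$ be the polar angle. The angular momentum $M=x\dot y-y\dot x$ obeys $\dot M=2N$ with $N=-\partial_\beta V$. Since $|k_i|=1$, we have $\nabla^2N=-N$.

On the two sides of $\sig_0$ through G, $N=0$. On the third side $Z=\pi$, the gradient of $V$ is tangential, and $V=3-\cos Y+2\cos(Y/2)$ increases with $Y$ for $0<Y<2\pi/3$. As $Y$ decreases with $\beta$, we get $N>0$ there.

The function $\cos(Y-\pi/3)$ solves the same equation as $N$ and is positive on the closed triangle. The maximum principle for the ratio of the two then gives $N>0$ in $\sig_0$. By symmetry, $N>0$ in every $\sig_{2m}$.

\medskip\noindent{\bf Loss of regularity.} \emph{Suppose $s\in(0,s_*]$ is a limit of $n$-regular parameters but is not $n$-regular. Then, for some $m<n$, $q_s$ crosses $\rho_1,\ldots,\rho_{2m+1}$ in order and runs into {\rm G} from within $\sig_{2m+1}$. Every $(m+1)$-regular parameter close enough to $s$ is $(m+3)$-regular but not $(m+4)$-regular, and has}
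\begin{equation}
u_{2m+2},\ u_{2m+3},\ u_{2m+4}<0,\qquad u_{2m+5},\ u_{2m+6}>0 .
\label{e:pattern}
\end{equation}

To prove this, let $\sig_j$ (with $j<2n$) be the last triangle that $q_s$ enters in the proper order. It must leave $\sig_j$, and it does not do so through $\rho_{j+1}$. It cannot leave through $\rho_j$ or through the open outer side, since all nearby trajectories would then do the same. If it left through D, it would exit the hexagon transversally. Nearby trajectories would then exit before reaching the next even segment, and would not be $n$-regular. The vertex T is inaccessible.

So $q_s$ leaves $\sig_j$ through G, where $M=0$. It entered $\sig_j$ with $M>0$, so $j$ is odd by the sign of the torque. Write $j=2m+1$.

Let $t_G$ be the time at which $q_s$ reaches G. Since $V$ is even, $q_s(t_G+t)=-q_s(t_G-t)$. So $q_s$ continues into $\sig_{2m+7}$ and leaves it clockwise through $\rho_{2m+7}$.

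Near time $t_G$, a nearby trajectory crosses each of the six mirrors through G exactly once. If it is $(m+1)$-regular, the first of these crossings is on $\rho_{2m+2}$, so it crosses $\rho_{2m+2},\ldots,\rho_{2m+7}$ in order. It then follows $q_s$ back through $\rho_{2m+7}$. Hence it is $(m+3)$-regular but not $(m+4)$-regular.

At these crossings, its velocity is close to $\dot q_s(t_G)$. This vector points opposite to a direction $\gamma\pi/6$ with $2m+1<\gamma<2m+2$. So $u_l$ has the sign of $-\cos[(l-\gamma)\pi/6]$, which is (\ref{e:pattern}).

\medskip
Now let $J_n=(s_n,s_*]$ be the maximal interval of $n$-regular parameters containing $s_*$. The $s_n$ are non-decreasing, with a limit $s_\infty\le s_*$.

If $s_\infty>0$, then $s_\infty$ is regular of every order. This is clear if $s_\infty=s_*$. Otherwise, the parameters just above $s_\infty$ are regular of every order, whereas loss of regularity at $s_\infty$ would prevent them from being $(m+4)$-regular. By openness, it follows that $s_n<s_\infty$ for all $n$.

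\subsection{Precession forces changes of sign}
\label{s:prec}

Suppose that $\mathcal C$ is finite. Choose an open interval $I$ free of points of $\mathcal C$. If $s_\infty>0$ we take it to have upper end $s_\infty$, and if $s_\infty=0$ to have lower end $0$. For $3\nmid j$, the function $u_j$ has a constant sign $\epsilon_j$ on the interval $I\cap J_n$, where $2n\ge j$. We claim that
\begin{equation}
\text{each of the sequences }(\epsilon_{1+6k})_{k\ge0}\text{ and }(\epsilon_{5+6k})_{k\ge0}\text{ takes both signs infinitely often.}
\label{e:claim}
\end{equation}

Fix $l=1$ or $5$. The finitely many points of $\mathcal C\cup\{s_\infty\}$ cut the range from $s_*$ down to $I$ into intervals. On each of them, every $u_{l+6k}$ has a constant sign. We verify the claim on these intervals successively, starting from the top.

Just below $s_*$, the sign of $u_{l+6k}$ is opposite to that of $c\sin(l\alpha/2+3k\alpha)$ whenever the latter is nonzero, by (\ref{e:deriv}). Since $0<3\alpha<2\pi$, this sinusoidal sequence has bounded partial sums. It is not identically zero. Indeed, two consecutive terms can vanish only if $3\alpha=\pi$, and then $l\alpha/2=\pi/6$ or $5\pi/6$. So it takes both signs infinitely often.

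Next, let $s$ be a dividing point with $0<s<s_*$. It is regular of every order. If no $u_{l+6k}(s)$ vanishes, the signs are the same on both sides of $s$.

Suppose instead that $u_i(s)=0$ for some $i=l+6k$. Number the crossings at negative times by negative indices. Then (M2) gives $u_{-j}=-u_j$ and $u_{2i-j}=-u_j$, so $u_j(s)$ has period $2i$ in $j$. The sequence $u_{i+6k'}(s)$ is thus periodic and odd in $k'$.

This sequence is not identically zero. For $l=1$, that would give $u_1(s)=0$. For $l=5$, it would give the periods $10$ and $22$, hence the period $2$, and again $u_1=u_{-1}=-u_1=0$. But $u_1(s)>0$ by (\ref{e:sstar}). So the sequence takes both signs infinitely often, and its nonzero signs persist just below $s$. This proves (\ref{e:claim}).

\subsection{Loss of regularity freezes the signs}
\label{s:freeze}

We now contradict (\ref{e:claim}).

\subsubsection{The case $s_\infty>0$}

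Call $m$ \emph{critical} if $s_{m+1}>s_m$. There are infinitely many critical $m$, because $s_n<s_\infty$ for all $n$. We consider only those so large that $s_{m+1}\in I$.

The parameter $s_{m+1}$ is $m$-regular but not $(m+1)$-regular, so its trajectory runs into G from $\sig_{2m+1}$. Parameters just above it are $(m+3)$-regular and satisfy (\ref{e:pattern}), but are not $(m+4)$-regular. Hence the next critical index is at most $m+3$.

If $3\nmid m$, the next critical index is exactly $m+3$. To see this, let $(s_{m+1},s')$ be the maximal interval of $(m+3)$-regular parameters starting at $s_{m+1}$, and suppose $s'<s_\infty$. As $s'$ is $(m+1)$-regular, $q_{s'}$ runs into G from $\sig_{2m'+1}$ with $m'=m+1$ or $m+2$. In either case, (\ref{e:pattern}) for $m'$ gives $u_{2m+6}<0$ just below $s'$. However, $u_{2m+6}>0$ just above $s_{m+1}$. So $u_{2m+6}$ vanishes in $I$, which is impossible because $\rho_{2m+6}$ lies on a target. Thus $J_{m+3}=J_{m+1}$, as asserted.

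Now either some large critical index is not divisible by 3, or all of them are. In both cases, the critical indices eventually form an arithmetic progression with difference 3. For each $m$ in this progression, $J_{m+3}=J_{m+1}$. So (\ref{e:pattern}) gives the signs $\epsilon_j$ for those $j$ among $2m+2,\ldots,2m+6$ with $3\nmid j$.

These five consecutive indices include one that is $1$ or $5$ modulo $6$, and it occupies the same position for every $m$ in the progression. One of the two sequences in (\ref{e:claim}) is therefore eventually constant, a contradiction.

\subsubsection{The case $s_\infty=0$}

Here every $s\in(0,s_*]$ is regular of every order. As $s\to0$, $q_s$ converges on bounded time intervals to the pendulum $q_0$, which moves along the $y$-axis.

If $E\ge4$, then $q_0$ has $y>0$ for all $t>0$. Near the $y$-axis, $\ddot x\approx-(2+\cos\eta)x$ with $2+\cos\eta\ge1$, so $x$ oscillates by Sturm comparison. For small $s$, $q_s$ therefore crosses the $y$-axis twice in succession with $y>0$. This is impossible, since a regular trajectory alternates between $\rho_3$ and $\rho_9$.

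If $E<4$, then $q_0$ passes through G periodically, with velocities $(-1)^k(0,2\sqrt E)$. These passages are the limits of the crossings of $\rho_{1+6k}$, whose direction is $(-1)^k(\sqrt3/2,1/2)$. So $u_{1+6k}\to\sqrt E>0$ as $s\to0$. Hence $\epsilon_{1+6k}$ is positive for all $k$, contradicting (\ref{e:claim}).

\medskip
Thus $\mathcal C$ is infinite, and (b) is proved.

\section{Exponentially many choreographies for $9/2<E\le6$}
\label{s:exp}

For $E>9/2$, trajectories are reparametrized geodesics of the Jacobi-Maupertuis (JM) metric $(E-V)\,|dq|^2$. This metric is smooth and uniformly equivalent to the Euclidean one.

\subsection{A convex obstacle}

Launch a trajectory from $(x,\eta)=(\pi/2,-\pi/4)$, upward and at right angles to the mirror $\eta=-x/2$. In Appendix \ref{a:obstacle}, we show for $9/2<E\le6$ that $\eta$ increases and $x\ge\pi/2$ until one of the following occurs:
\begin{enumerate}
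\item[(i)] the trajectory reaches the mirror $\eta=\pi$ with $\dot x<0$;
\item[(ii)] it reaches a point with $\eta<\pi$, $x\le2\pi/3$ and $\dot x\le0$.
\end{enumerate}
In case (ii), we continue the arc by a vertical segment up to $\eta=\pi$.

The mirrors $\eta=-x/2$ and $\eta=\pi$ meet at $30^\circ$ at $(x,\eta)=(-2\pi,\pi)$, which is a copy of G. Our arc is a graph over $\eta$ that crosses the wedge between them. Its twelve images under the reflections in these mirrors form a Jordan curve. Let $B$ be the open disc that it bounds. Along the arc, $B$ lies on the side of smaller $x$.

\emph{The complement of $B$ is locally convex in the JM metric.} Indeed, the trajectory pieces are geodesics and join smoothly at the starting point. On the vertical segment $0<x\le2\pi/3$, so $F\ge0$ by (\ref{e:xeta}), and geodesics tangent to it bend toward $B$. At the remaining corners, $dx/d\eta$ jumps upward, so the angle outside $B$ is less than $\pi$.

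Consequently \cite{bishop}, a curve that is locally shortest among curves avoiding $B$ is a true geodesic.

\subsection{Winding around the obstacles}

Let $O$ be either the origin or the maximum T at $(4\pi/3,0)$. Then $R_O$ is an isometry of the JM metric. Choose two lattice translates of $B$, far from $O$ and from each other, whose six images under the powers of $R_O$ have disjoint closures. Let $\Omega$ be the plane with these six discs removed. It is closed, locally convex and invariant under $R_O$.

The quotient of $\Omega$ by $R_O$ is a plane with two holes and a cone point of order three. Its orbifold fundamental group is the free product $\Z_3*F_2$. Let $r$ generate $\Z_3$, and let $g_1,g_2$ generate the free group $F_2$. The latter are represented by loops in $\Omega$ based at $O$, of JM length at most some $\ell$.

A path $\gamma:[0,1]\to\Omega$ with $\gamma(1)=R_O\gamma(0)$ determines a conjugacy class in this group. The class is unchanged by deformations through such paths, and we choose $r$ to represent the constant path at $O$.

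For each of the $2^n$ words $W$ of length $n\ge1$ in the letters $g_1,g_2$, the class of $rW$ contains a path of length at most $n\ell$. By the conjugacy theorem for free products \cite{ls}, these classes are pairwise distinct and differ from that of $r$. Moreover, $rW$ is not a proper power, since it is cyclically reduced with only two syllables.

We minimize the length in each of these classes. As $|R_Oq-q|=\sqrt3\,|q-O|$, paths of bounded length stay in a compact set. A minimizer therefore exists by the Arzel\`a-Ascoli theorem, and it is not constant. Extend it by $\gamma(t+1)=R_O\gamma(t)$. The extension is locally shortest in $\Omega$, because any of its points can serve as the base point. Hence it is a geodesic, that is, a trajectory satisfying (\ref{e:twist}). Since $|\dot q|=2\sqrt{E-V}$, we have
\begin{equation}
\tau\le\frac{n\ell}{2E-9}.
\end{equation}

Different words give different trajectories on the torus. Otherwise two minimizers would differ by a lattice translation, which must vanish because both have time average $O$. The time shifts that act on this common trajectory as a power of $R_O$ form a cyclic group. So both classes would be positive powers of the class of its generator. As neither is a proper power, they would coincide.

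We thus obtain $2^n$ distinct non-rigid choreographies of period at most $3n\ell/(2E-9)$. By \S\ref{s:chor}, they are non-rotating when $O$ is the origin, and their CM must rotate when $O$ is T. This proves (c).

\section{Absence of choreographies at high energies}
\label{s:high}

The argument of Ref.~\onlinecite{ks} neglects the interaction over a whole period. Since periods can be arbitrarily long, we use invariant tori instead.

After rescaling the momenta, the motion at energy $E$ is governed by $|p|^2+V/E$ on the level $1$. The Hamiltonian $|p|^2$ is isoenergetically non-degenerate. By the KAM theorem \cite{arnold}, for all $E$ above some $E_\infty>9/2$ the energy level contains an invariant torus of the form $\dot q=X(q)$, where $X$ is a continuous, nowhere vanishing periodic vector field.

Suppose there is a choreography at such an energy. By (\ref{e:twist}), its velocity turns through $-2\pi/3+2\pi k$ in time $\tau$, for some integer $k$. Over the period $3\tau$, it therefore turns through a nonzero multiple of $2\pi$. On the other hand, $X$ makes no net turn along a closed curve in the plane.

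So at some instant $\dot q$ and $X(q)$ have the same direction. Having the same energy, they are then equal. The choreography would lie on the torus, and its velocity would make no net turn. This contradiction proves (d).

\section{Discussion}
\label{s:disc}

We have shown that the three rotor problem has a choreography at every energy $0<E\le6$, and infinitely many when $E\ne9/2$. The argument of \S\ref{s:high} also shows that, for $9/2<E\le6$, no invariant torus is a graph over the configuration torus. The absence of these barriers, which Poincar\'e sections suggest in the band of global chaos, is thus established there.

At $E=9/2$, we have only the hexagonal choreography among non-rigid ones. At this energy, trajectories can tend to T, which is a way of losing regularity not covered by \S\ref{s:loss}. The JM metric also degenerates at T, so the minimizers of \S\ref{s:exp} need not be trajectories. We expect infinitely many choreographies here too, but have not proved it.

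The bound $6$ reflects our choice of obstacle, and we have not estimated $E_\infty$. It would be interesting to locate the largest energies at which choreographies occur.

The orbit $\HH$ is a natural candidate for the family computed in Ref.~\onlinecite{ks}, but we have not shown that it is the only simple hexagonal choreography. Nor do our results determine the fate of that particular family at $E\approx5.33$. The nonlinear stability of $\HH$, and the existence of high-energy choreographies for four or more rotors, where KAM tori no longer divide the energy surface, also remain to be studied.

\appendix

\section{Bound on the shooting parameter}
\label{a:shoot}

Let $E\le9/2$ and $s\le3\pi/4$, and consider times in $[0,t_1]$ up to which $\dot Z\ge0$. Here $\cos(Y/2)\ge\cos(3\pi/16)>0.83$. As long as $Z\le\pi$, (\ref{e:YZ}) gives
\begin{equation}
2.49\left(\cos\tfrac{3s}4-\cos Z\right)\le\tfrac12\dot Z(0)^2=\tfrac3{32}v^2 .
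\label{e:Zbound}
\end{equation}
Now $v^2\le18$ and $\cos(3s/4)\ge\cos(9\pi/16)>-0.196$. At $Z=\pi$, the left side would exceed $2$, while the right side is at most $27/16$. Hence $Z<\pi$.

Next take $s=3\pi/4<s_E$, and suppose that $\dot Z\ge0$ on all of $[0,t_1]$. Since $V(s,0)>2.94$, we have $v^2<6.24$ and $\dot Z(0)<1.09$. From (\ref{e:Zbound}), $-0.432<\cos Z<0$, so $\sin Z>0.9$.

As $\cos Z<0$, we also have $\ddot Y\ge-2\sin Y$. Therefore
\[
\dot Y^2\le\tfrac34v^2+4\left(1-\cos\tfrac{3\pi}8\right)<7.15,\qquad |\dot Y|<2.68 .
\]
It follows that
\[
\dot Z(0)\ge\int_0^{3\pi/8}3\cos\tfrac Y2\,\sin Z\,\frac{dY}{|\dot Y|}>\frac{2.7}{2.68}\cdot2\sin\frac{3\pi}{16}>1.11,
\]
a contradiction. So $\dot Z$ becomes negative before $t_1$.

\section{Second variation along the hexagonal choreography}
\label{a:stab}

Here we prove (\ref{e:band}). We use the phase $\zeta=\om t$, and $\avg{\cdot}$ denotes the average over a period.

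\medskip\noindent{\bf Shape of the orbit.} On the arc of $\HH$ in $\sig_0$, we have $0\le\eta\le x/2$, so $F>0$ as long as $x<\pi$. Hence $x$ decreases from $s_*$. Since $x$ is the largest of the $|\vf_i|$ in $\sig_0$, symmetry gives $|\vf_i|\le s_*<3\pi/4$ all along $\HH$.

Thus $|x|/2+|\eta|<\pi$, so $\cos\eta>-\cos(x/2)$ and $F$ has the sign of $x$. The function $f(\zeta)=x$ is therefore concave on $[0,\pi/2]$, where it decreases from $s_*$ to $0$. It is even, and $f(\pi-\zeta)=-f(\zeta)$.

\medskip\noindent{\bf The frequency.} We have $\ddot\vf_1=-3\sin\vf_1+\sum_j\sin\vf_j$. The sum has period $P/3$ and so is orthogonal to $\cos\zeta$. Hence
\begin{equation}
\om^2\int_0^{\pi/2}f\cos\zeta\,d\zeta=3\int_0^{\pi/2}\sin f\,\cos\zeta\,d\zeta .
\label{e:om}
\end{equation}
This gives $\om^2\ge3\sin s_*/s_*>2\sqrt2/\pi>0.9$.

\medskip\noindent{\bf Proof that $\Lambda(0)<0$.} Since $A=2\sum_i\cos\vf_i\,k_ik_i^{T}$ and $\sum_i(k_i\cdot\hat n)^2=3/2$, we have $\hat n\cdot A\hat n>-3/\sqrt2$. The curve $\HH$ is simple, so $\avg{\dot\chi}=\om$ and $\avg{\dot\chi^2}\ge\om^2$. Thus $\avg K>2.7-3/\sqrt2>0$, and the test function $\xi=1$ gives $\Lambda(0)<0$.

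\medskip\noindent{\bf Proof that $\Lambda(2\pi/3)>0$.} Let $\xi\ne0$ satisfy $\xi(t+P/6)=e^{2\pi i/3}\xi(t)$. As this multiplier is not $1$, the equation $|\dot q|\dot b=2\dot\chi\xi$ has a solution $b$ with the same multiplier. By (\ref{e:Q}), it suffices to show that $Q(\delta q)>0$ for $\delta q=b\dot q+\xi\hat n$.

Under a time shift by $P/6$, $\delta q$ is rotated by $60^\circ$ and multiplied by $e^{2\pi i/3}$. So $\delta x+i\,\delta y$ contains only harmonics $e^{in\zeta}$ with $n\equiv3$ modulo $6$, and $\delta x-i\,\delta y$ only those with $n\equiv1$. Consequently $\delta x=\sum h_ne^{in\zeta}$ is nonzero and has $n\equiv1,3$ modulo $6$.

We have $|\delta q|^2=\frac23\sum_i|k_i\cdot\delta q|^2$, and the three values of $i$ contribute equally to $Q$ by symmetry. Hence
\[
\frac Q{2P}=\om^2\sum_n n^2|h_n|^2-\avg{w\,|\delta x|^2},\qquad w=3\cos f=\sum_{k\ \rm even}w_ke^{ik\zeta},
\]
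where $w_k=w_{-k}$ is real. Separating the harmonic $n=1$ and using $w\le3$ on the rest,
\[
\frac Q{2P}\ge(\om^2-w_0)|h_1|^2-2|h_1|\sum_{n\ne1}|w_{n-1}||h_n|+\sum_{n\ne1}(n^2\om^2-3)|h_n|^2 .
\]
All $n\ne1$ have $|n|\ge3$. So the right side is positive definite provided that
\begin{equation}
\om^2-w_0>\sum_{n\ne1}\frac{w_{n-1}^2}{n^2\om^2-3}.
\label{e:schur}
\end{equation}

For $k>0$ with $k\equiv2$ or $4$ modulo $6$, the term $w_k^2$ occurs once in this sum. For $k\equiv0$ it occurs twice, but with $|n|\ge5$, and $2/(25\om^2-3)\le1/(9\om^2-3)$. Since $9\om^2-3>5.1$, the right side of (\ref{e:schur}) is at most
\[
\frac1{5.1}\sum_{k>0}w_k^2=\frac{{\rm Var}(w)}{10.2},\qquad {\rm Var}(w)=\avg{w^2}-\avg w^2 .
\]

On $[0,\pi/2]$, $w$ increases by $\mu=3(1-\cos s_*)<5.13$. So it is a constant plus a superposition, with weight $dw(\zeta)$, of the indicator functions of the intervals $(\zeta,\pi/2]$. Such an indicator has mean $z=1-2\zeta/\pi$ and variance $z(1-z)$. The Minkowski and Cauchy-Schwarz inequalities give
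\[
{\rm Var}(w)\le\mu S,\qquad S=\int_0^{\pi/2}z(1-z)\,dw(\zeta)>0 .
\]
The right side of (\ref{e:schur}) is therefore less than $0.51\,S$.

For the left side, integrate both sides of (\ref{e:om}) by parts. This shows that $\om^2$ is the mean of $w$ on $[0,\pi/2]$ with weight $(-f')\sin\zeta$. Both $w$ and $-f'$ are increasing, so Chebyshev's integral inequality gives $\om^2\ge\int_0^{\pi/2}w\sin\zeta\,d\zeta$. Using the same superposition,
\[
\om^2-w_0\ge\int_0^{\pi/2}\left(\sin\frac{\pi z}2-z\right)dw(\zeta)\ge\left(\frac\pi2-1\right)S>0.57\,S .
\]
For the middle inequality, note that $\sin(\pi z/2)-z-(\pi/2-1)z(1-z)$ has a double zero at $0$, a zero at $1$ and a negative third derivative in between. It is therefore non-negative on $[0,1]$. This proves (\ref{e:schur}), and hence (\ref{e:band}).

\section{The trajectory bounding the obstacle}
\label{a:obstacle}

Let $9/2<E\le6$ and $\nu^2=E-2$, so that $5/2<\nu^2\le4$. Put $p=\dot x/2$. The trajectory starts at $(x,\eta)=(\pi/2,-\pi/4)$ with $p=\nu/2$ and $\dot\eta=3\nu/2$. By (\ref{e:xeta}),
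\[
\dot p=-F,\qquad \frac{d(p^2)}{dx}=-F,\qquad \frac{d(\dot\eta^2)}{d\eta}=-6\cos\tfrac x2\,\sin\eta,\qquad p^2+\tfrac13\dot\eta^2=E-V .
\]

\noindent{\bf Bounds in the strip $\pi/2\le x\le2.3$.} Here $F=\sin x+\sin(x/2)\cos\eta$ is concave in $x$, and is smaller at $x=2.3$ than at $x=\pi/2$. So
\[
F\ge F_0(\eta)=\sin2.3+\sin1.15\,\cos\eta .
\]
The function $F_0$ is positive for $|\eta|\le2.5$. Its integrals over $[-\pi/4,\pi/4]$, $[\pi/4,\pi/2]$ and $[\pi/2,2.5]$ exceed $2.46$, $0.85$ and $0.32$.

As long as the trajectory stays in the strip, for $\eta\le\pi/2$ we have
\[
0<\tfrac94\nu^2-3\sqrt2\le\dot\eta^2\le\tfrac94\nu^2+1.25<3.21^2 .
\]
For $\pi/2\le\eta\le\pi$ we have $\dot\eta^2\le10.25-6\cos1.15<2.8^2$. Integrating $dp/d\eta=-F/\dot\eta$ from $p\le1$ then gives
\begin{equation}
p<0.234\ \text{ at }\eta=\tfrac\pi4,\qquad p<-0.03\ \text{ at }\eta=\tfrac\pi2,\qquad p<-0.14\ \text{ at }\eta=2.5 .
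\label{e:p}
\end{equation}

\noindent{\bf The outward motion.} While $p\ge0$ and $\eta\le\pi/4$, we have $F\ge\sin x+\sin(x/2)/\sqrt2$. Hence
\begin{equation}
p^2-\cos x\le\tfrac14\nu^2-1+\sqrt2\cos\tfrac x2\le\sqrt2\cos\tfrac x2 .
\label{e:rise}
\end{equation}
This rules out $x=2.3$ during that stage.

Suppose $p\ge0$ still holds at $\eta=\pi/4$. Then $p^2-\cos x<0.645$ there, by (\ref{e:p}) if $x\le2.2$ and by (\ref{e:rise}) if $x\ge2.2$. This quantity does not increase while $p\ge0$ and $\eta\le\pi/2$. As $-\cos2.3>0.666$, the trajectory stays in the strip. By (\ref{e:p}), $p$ vanishes at some $\eta<\pi/2$, with $x=x_1<2.3$.

If $x_1\le2\pi/3$, we are in case (ii) of \S\ref{s:exp}.

\medskip\noindent{\bf The return.} Suppose $x_1>2\pi/3$. Then $\nu^2>3$. Indeed, if the turning point has $\eta\le\pi/4$, (\ref{e:rise}) gives $\nu^2/4\ge3/2-1/\sqrt2>3/4$. Otherwise $(\nu/2)(9\nu^2/4+1.25)^{1/2}\ge2.46$, which fails for $\nu^2\le3$. Thus $E>5$.

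After the turning point, $p<0$. As long as $p<0$ and $x\ge2\pi/3$, we have $p^2\le2(2.3-2\pi/3)<0.42$. So $\dot\eta^2/3>5-4.5-0.42>0$, and $\eta$ keeps increasing. Up to $\eta=2.5$, $F$ is positive and $p$ decreases. If the trajectory reaches $\eta=2.5$ with $x>2\pi/3$, then $p^2>0.019$ there by (\ref{e:p}).

Since $F\ge\sin x-\sin(x/2)$ for all $\eta$, the subsequent decrease in $p^2$ before $x$ reaches $2\pi/3$ is at most
\[
\int_{2\pi/3}^{2.3}\left(\sin\tfrac x2-\sin x\right)dx=\tfrac32+\cos2.3-2\cos1.15<0.017 .
\]
So $p$ remains negative until the trajectory reaches $\eta=\pi$ or $x=2\pi/3$. These are cases (i) and (ii).

\end{document}
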